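# Large deviations of the optimal load for arbitrary cost distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the smallest maximal load $\rho_n$ that can be achieved by allocating $n$ objects to $m$ bins, when the cost vectors of the objects are independent and have an arbitrary common law. Without any symmetry, regularity or moment assumption, we express the exponential rate of the deviations of $\rho_n/n$ as a finite-dimensional optimization problem. We give a tail condition that is necessary and sufficient for the large deviation principle to hold for every choice of bin speeds. We then return to the triangular network of Bordenave and Torrisi. Their explicit rate function is correct below the mean, but above the mean the symmetry between the bins can break. We exhibit a cost that satisfies all the assumptions of their theorem and for which their formula fails on the whole upper range.

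*AMS subject classifications.* Primary 60F10; secondary 90B35, 90C27.

*Key words.* Optimal load, unrelated machines, large deviations, convex duality, symmetry breaking.

## 1. Introduction

Consider $m\ge1$ bins and $n$ objects. Allocating the $k$th object to the $l$th bin costs $C^k_l$. The vectors $C^1,C^2,\dots$ are independent copies of a random vector $C=(C_1,\dots,C_m)$ with values in $[0,\infty]^m$, where an infinite cost marks a forbidden bin. Our only standing assumption is that $M=\min_lC_l$ is finite. The optimal load is
$$
\rho_n=\min_{\pi:\{1,\dots,n\}\to\{1,\dots,m\}}\ \max_{1\le l\le m}\ \sum_{k:\pi(k)=l}C_l^k .
$$
In scheduling terms, this is the minimum makespan on unrelated machines.

Bordenave and Torrisi [3] studied three bins at the vertices of an equilateral triangle, with uniformly placed objects and bounded, rotation-symmetric costs. They obtained a law of large numbers, a central limit theorem and, under five assumptions on the cost, a large deviation principle (LDP) with an explicit rate function. They left open the large deviations for random costs and for asymmetric models [3, Sections 5.2 and 5.3]. Laws of large numbers without symmetry are due to Piersma and Romeijn [8], who also study the second-order behavior, and to Bordenave [2]. Here we treat the large deviations for every $m$ and every law of $C$.

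Inequalities between vectors are coordinatewise. We write $\mathbf 1=(1,\dots,1)$, $e_l$ for the $l$th unit vector, and $\Delta$ for the set of probability vectors in $\mathbb R^m$. For $v\in[0,\infty)^m$ and $w\in\Delta$, set
$$
f_v=\min\{v_lC_l: C_l<\infty\},\qquad \Lambda_w(\theta)=\log \mathrm E\,e^{\theta f_w},\qquad \gamma=\sup_{w\in\Delta}\mathrm E f_w\in[0,\infty].
$$
A star denotes the Fenchel–Legendre transform. Small loads will be governed by
$$
J_-(y)=\sup_{w\in\Delta}\ \sup_{\theta\le0}\ \{\theta y-\Lambda_w(\theta)\}.\tag{1.1}
$$

A large load may involve an object whose costs are of order $n$. To describe it, put $\kappa(0)=0$ and
$$
\kappa(z)=-\limsup_{t\to\infty}\frac1t\log P(C\ge tz),\qquad z\in(0,\infty)^m.\tag{1.2}
$$
In particular, $\lambda:=\kappa(\mathbf 1)$ equals $\sup\{\theta\ge0:\mathrm Ee^{\theta M}<\infty\}$. For $W=(w^1,\dots,w^m)\in\Delta^m$ and $a\in\mathbb R^m$, let
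$$
\Lambda_W^+(a)=\sup_{\theta\in[0,\infty)^m}\Big\{\theta\cdot a-\log \mathrm E\exp\Big(\sum_l\theta_lf_{w^l}\Big)\Big\}.
$$
Let $a(y,z,W)$ be the vector with coordinates $y-w^l_lz_l$, and define
$$
U(y)=\inf_{z,W}\big\{\kappa(z)+\Lambda_W^+(a(y,z,W))\big\},\qquad J_+(y)=\sup_{t<y}U(t),\tag{1.3}
$$
where $z$ ranges over $\{0\}\cup(0,\infty)^m$ and $W$ over $\Delta^m$. In words, one object has costs at least $nz$, and if it is placed in bin $l$, then the weights $w^l$ certify that the load is at least $ny$. Finally, set
$$
J(y)=\begin{cases}J_-(y),&y\le\gamma,\\ J_+(y),&y>\gamma.\end{cases}
$$

**Theorem 1.1.** *For every law of $C$, the function $J$ is lower semi-continuous and, for every Borel set $B\subset\mathbb R$,*
$$
-\inf_{B^\circ}J\ \le\ \limsup_{n\to\infty}\frac1n\log P(\rho_n/n\in B)\ \le\ -\inf_{\overline B}J .
$$

Recall that $\{\rho_n/n\}$ satisfies an LDP with rate function $J$ if the first inequality also holds with $\liminf$ in place of $\limsup$. By Theorem 1.1, no other rate function is possible. Unlike Cramér's theorem, which is the case $m=1$, the LDP can fail (see Section A.3). To say when it holds, let $\kappa_l=\sup\{\kappa(z):z\in(0,\infty)^m,\ z_l=1\}$, so that $\kappa(z)\le\min_l\kappa_lz_l$. Consider the condition

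**(R)** $\ t^{-1}\log P(C\ge tz)$ converges as $t\to\infty$, for every $z\in(0,\infty)^m$ such that $\kappa(z)<\min_l\kappa_lz_l$.

For speeds $s\in(0,\infty)^m$, let $\rho_n^s$ be the optimal load for the costs $C_l/s_l$.

**Theorem 1.2.**

(i) *If (R) holds, then $\{\rho_n/n\}$ satisfies an LDP with rate function $J$.*

(ii) *Condition (R) holds if and only if $\{\rho^s_n/n\}$ satisfies an LDP for every $s\in(0,\infty)^m$.*

We do not claim that (R) is necessary for one fixed choice of speeds, although it is for identical bins. Condition (R) is void when $M$ has all its exponential moments, or none. In these cases the rate function simplifies.

**Corollary 1.3.** *Assume $\lambda\in\{0,\infty\}$, for instance that $M$ is bounded. Then $\{\rho_n/n\}$ satisfies an LDP with rate function $J$, and*
$$
J(y)=\min_{w\in\Delta}\Lambda_w^*(y)\qquad\text{for all }y>\gamma .
$$

We now turn to the model of [3]. Let $\mathbb T\subset\mathbb C$ be an equilateral triangle of unit area centered at $0$, with vertices $B_1$, $B_2=jB_1$, $B_3=j^2B_1$, where $j=e^{2i\pi/3}$. Let $\mathbb T_l$ be the Voronoi cell of $B_l$. Given a bounded measurable $c:\mathbb T\to[0,\infty)$, put $c_1=c$, $c_2(x)=c(j^2x)$ and $c_3(x)=c(jx)$. Take $C_l=c_l(X)$, with $X$ uniform on $\mathbb T$. The assumptions of [3, Theorem 1.3] are the following.

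- **(H1)** $c_1(x)<c_l(x)$ whenever $|x-B_1|<|x-B_l|$.
- **(H2)** $c$ is continuous and its level sets have zero area.
- **(H3)** $c(B_1)<c(x)<c(0)$ for $x\in\mathbb T_1\setminus\{0,B_1\}$.
- **(H4)** $\big(\sum_l1/c_l(x)\big)^{-1}<c(0)/3<\int_{\mathbb T_2}c$ for $x\in\mathbb T\setminus\{0\}$.

With $\Lambda(\theta)=\log\big(3\int_{\mathbb T_1}e^{\theta c}\big)$, part (i) of that theorem asserts that, on $(c(B_1)/3,c(0)/3)$,
$$
J(y)=\Lambda^*(3y).\tag{1.4}
$$
Corollary 1.3 gives the rate function on all of $\mathbb R$ without any of (H1)–(H4). Formula (1.4) amounts to saying that the uniform weights are optimal. This is true in the following cases.

**Theorem 1.4.** *Assume (H1). Then $\gamma=\int_{\mathbb T_1}c$, and (1.4) holds:*

(i) *for all $y\le\gamma$;*

(ii) *for all $y\in\mathbb R$, if $c>0$ and $1/c$ is convex;*

(iii) *for all $y\le\gamma+\varepsilon$, for some $\varepsilon>0$, if $c(0)>0$, $c$ is Lipschitz near $0$, and $c$ is not a.e. constant on $\mathbb T_1$.*

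In general, however, (1.4) is false. Let $\beta_1,\beta_2,\beta_3$ be the barycentric coordinates on $\mathbb T$, and consider
$$
\frac1{c}=1+\beta_1^2+\psi\big(\beta_1-\max(\beta_2,\beta_3)\big).\tag{1.5}
$$

**Theorem 1.5.**

(i) *For $\psi(u)=\sqrt{u_+}$, the cost (1.5) satisfies (H1)–(H4), and $J(y)<\Lambda^*(3y)$ for every $y\in(\gamma,c(0)/3)$.*

(ii) *Fix $y$ in that interval. For $\psi(u)=\min(\sqrt{u_+},u_+/\delta)$ with $\delta>0$ small enough, the cost (1.5) is Lipschitz, satisfies (H1)–(H4), and $J(y)<\Lambda^*(3y)$.*

Thus Theorem 1.3(i) of [3] does not hold as stated. Remark 4.1 locates the faulty step. For the round-trip cost $c(x)=2|x-B_1|$ proposed in [3], we show in Section A.4 that $J$ has a phase transition.

Several ingredients of the proofs are classical. The duality and the rounding in Lemma 2.1 come from scheduling theory [6, 9], and Section 3.4 uses Graham's list scheduling argument [5]. Under compactness and moment assumptions, it is well known that the upper tail of a supremum of sample means is governed by the smallest individual rate; see Sethuraman [11]. Jumps with a linear cost appear in the LDP of Lynch and Sethuraman [7]. Alanyali and Hajek [1] computed overflow exponents for optimal repacking in a related dynamic model with finitely many types. The main new step here is Lemma 2.2. It shows that, on the exponential scale, no collection of large indivisible objects does better than a single one.

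Section 2 contains the deterministic estimates. In Section 3 we prove Theorems 1.1 and 1.2 and Corollary 1.3. Section 4 treats the planar network. The Appendix contains the proofs of two technical lemmas and two examples.

## 2. Sample path properties

### 2.1. Duality and rounding

We write $f_v^k$ and $M_k$ for the variables $f_v$ and $M$ computed from $C^k$. The map $v\mapsto f_v$ is continuous, nondecreasing and positively homogeneous, and $0\le f_w\le M$ for $w\in\Delta$. If an allocation has a finite load vector $L$, then $\max_lL_l\ge w\cdot L\ge\sum_kf_w^k$. Hence
$$
\rho_n\ge\sum_{k=1}^nf_w^k\qquad\text{for all }w\in\Delta.\tag{2.1}
$$

**Lemma 2.1.** *Let $S$ be a finite set of objects with $M_k\le K$ for all $k\in S$, and let $b\in\mathbb R^m$. If $\sum_{k\in S}f_w^k\le w\cdot b$ for all $w\in\Delta$, then $S$ has an allocation with load vector at most $b+mK\mathbf 1$.*

*Proof.* The load vectors of the fractional allocations that use only finite costs form a compact convex set $\mathcal L$, and $\min_{L\in\mathcal L}w\cdot L=\sum_{k\in S}f^k_w$. By the minimax theorem, some $L\in\mathcal L$ satisfies $L\le b$.

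The fractional allocations with load vector at most $b$ therefore form a nonempty polytope. Apart from nonnegativity, it is defined by $|S|$ equalities and $m$ inequalities. A vertex thus has at most $|S|+m$ nonzero entries, so it splits at most $m$ objects. Move each of these to its cheapest bin. ∎

### 2.2. The large objects

Given $K>0$, define
$$
F(w)=\frac1n\sum_{k=1}^nf^k_w\,1\{M_k\le K\}.
$$
For $r\in(0,\infty)^m$, let $1/r=(1/r_1,\dots,1/r_m)$.

**Lemma 2.2.** *Let $0<\varepsilon<t$ and suppose that $\rho_n>nt+mK$. Then either $F(w)\ge t-\varepsilon$ for some $w\in\Delta$, or there exist $r\in[\varepsilon,t]^m$ and $W\in\Delta^m$ such that*
$$
F(w^l)+w^l_lr_l=t\quad\text{for all }l,\qquad\text{and}\qquad\sum_{k=1}^nf^k_{1/r}\,1\{M_k>K\}>n.
$$

*Proof.* Suppose that $F<t-\varepsilon$ on $\Delta$, and set
$$
r_l=\inf_{w\in\Delta:\,w_l>0}\frac{t-F(w)}{w_l}\in[\varepsilon,t].
$$
The ratio is continuous and tends to infinity as $w_l\to0$, so the infimum is attained at some $w^l$. Moreover, $w_lr_l\le t-F(w)$ for all $w\in\Delta$ and all $l$.

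Assume that the last sum in the statement is at most $n$. Place each object with $M_k>K$ in a bin that minimizes $C^k_l/r_l$. Bin $l$ then receives a load $np_lr_l$, where $p_l\ge0$ and $\sum_lp_l\le1$. The remaining capacities $b_l=n(t-p_lr_l)$ satisfy
$$
w\cdot b=n\Big(t-\sum_lp_lw_lr_l\Big)\ge nF(w)\qquad\text{for all }w\in\Delta.
$$
Lemma 2.1, applied to the other objects, gives $\rho_n\le nt+mK$, a contradiction. ∎

We shall also discretize the weights. For $\delta>0$ there is a finite set $\Delta_\delta\subset\Delta\cap(0,\infty)^m$ such that
$$
\text{every }w\in\Delta\text{ satisfies }w\le(1+\delta)\hat w\text{ for some }\hat w\in\Delta_\delta.\tag{2.2}
$$
Indeed, round each coordinate of $w$ up to a positive multiple of $\delta/m$ and normalize. Note that $f_w\le(1+\delta)f_{\hat w}$.

## 3. Large deviation principles

The function $\kappa$ is nondecreasing and positively homogeneous. Hence, on $(0,\infty)^m$, it lies between $\lambda\min_lz_l$ and $\lambda\max_lz_l$, and it is continuous if $\lambda<\infty$. Since $\{C\ge tz\}=\{f_{1/z}\ge t\}$,
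$$
\mathrm Ee^{\eta f_{1/z}}\ \text{ is finite for }\eta<\kappa(z)\text{ and infinite for }\eta>\kappa(z).\tag{3.1}
$$
By monotonicity in $t$, the $\limsup$ in (1.2) may be taken along the integers.

Write $\Lambda_w^+(y)=\sup_{\theta\ge0}\{\theta y-\Lambda_w(\theta)\}$. It equals $\Lambda_w^*(y)$ for $y\ge\mathrm Ef_w$ and vanishes for $y\le \mathrm Ef_w$. We have
$$
\Lambda^+_W(a)\ge\Lambda^+_{w^l}(a_l)\ \text{ for all }l,\qquad \Lambda^+_{(w,\dots,w)}(y\mathbf 1)=\Lambda_w^+(y).\tag{3.2}
$$
The next two lemmas are proved in the Appendix.

**Lemma 3.1.** *Let $\varepsilon>0$ and $a\in\mathbb R^m$.*

(i) *Let $g:\mathbb R^m\to[0,\infty]$ be convex and not identically infinite. Then $g(a-\varepsilon\mathbf 1)\le g^{**}(a)$ if $g$ is nondecreasing, and $g(a+\varepsilon\mathbf 1)\le g^{**}(a)$ if $g$ is nonincreasing.*

(ii) *For every $W\in\Delta^m$,*
$$
\liminf_{n\to\infty}\frac1n\log P\Big(\sum_{k=1}^nf^k_{w^l}>n(a_l-\varepsilon)\text{ for all }l\Big)\ge-\Lambda_W^+(a).
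$$

**Lemma 3.2.**

(i) *$J_-$ is lower semi-continuous and nonincreasing, tends to $0$ at $+\infty$, and is positive exactly on $\{y<\gamma\}$. If $0<J_-(y)<\infty$, then $J_-(y-\varepsilon)>J_-(y)$ for all $\varepsilon>0$.*

(ii) *$J_+$ is lower semi-continuous and nondecreasing, and vanishes on $\{y\le\gamma\}$. If $\lambda>0$, then $\gamma<\infty$ and $J_+(y)>0$ for $y>\gamma$. If $0<J_+(y)<\infty$, then $J_+(y+\varepsilon)>J_+(y)$ for all $\varepsilon>0$.*

(iii) *If $\lambda\in\{0,\infty\}$, then $J_+(y)=\min_{w\in\Delta}\Lambda^+_w(y)$ for all $y$.*

### 3.1. The lower tail

**Proposition 3.3.** *For all $y\in\mathbb R$ and $\varepsilon>0$, we have $P(\rho_n\le ny)\le e^{-nJ_-(y)}$ and*
$$
\liminf_{n\to\infty}\frac1n\log P\big(\rho_n<n(y+\varepsilon)\big)\ge-J_-(y).
$$

*Proof.* The upper bound follows from (2.1) and Chernoff's inequality.

For the lower bound, consider nonnegative measurable functions $q_1,\dots,q_m$ of $C$ whose sum $q$ has mean $1$. With the convention $0\cdot\infty=0$, define
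$$
g(x)=\inf\big\{\mathrm E[q\log q]:\ \mathrm E[q_lC_l]\le x_l\text{ for all }l\big\},\qquad x\in\mathbb R^m.
$$
This function is nonnegative, convex and nonincreasing. We claim that
$$
\inf_x\{g(x)+v\cdot x\}=-\log\mathrm Ee^{-f_v}\qquad\text{for }v\ge0.\tag{3.3}
$$
If $(q_l)$ is admissible for $x$, then $v\cdot x\ge\mathrm E[qf_v]$, and Jensen's inequality gives $\mathrm E[q(\log q+f_v)]\ge-\log\mathrm Ee^{-f_v}$. Conversely, let $l^*$ be the first index that attains the minimum defining $f_v$. For large $K$, take
$$
q_l=Z_K^{-1}e^{-f_v}1\{l^*=l,\ C_l\le K\},\qquad Z_K=\mathrm E[e^{-f_v};\,C_{l^*}\le K],
$$
and $x_l=\mathrm E[q_lC_l]\le K$. Then $\mathrm E[q\log q]+v\cdot x=-\log Z_K$. Letting $K\to\infty$ proves (3.3).

If $v$ has a negative coordinate, the infimum in (3.3) is $-\infty$. Consequently $g^{**}(y\mathbf 1)=J_-(y)$, and Lemma 3.1(i) gives $g((y+\varepsilon/2)\mathbf 1)\le J_-(y)$.

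Assume $J_-(y)<\infty$ and fix $\eta>0$. Choose $(q_l)$ with $\mathrm E[q_lC_l]\le y+\varepsilon/2$ for all $l$, and with $H:=\mathrm E[q\log q]\le J_-(y)+\eta$. Let $Q$ be the law under which the $C^k$ are independent and have density $q$ with respect to the law of $C$. Send the $k$th object to bin $l$ with probability $q_l(C^k)/q(C^k)$, independently for each $k$. By the law of large numbers, with $Q$-probability tending to $1$,
$$
\rho_n<n(y+\varepsilon)\qquad\text{and}\qquad\sum_{k\le n}\log q(C^k)\le n(H+\eta).
$$
Hence $P(\rho_n<n(y+\varepsilon))\ge(1-o(1))e^{-n(H+\eta)}$. Let $\eta\to0$. ∎

### 3.2. The upper tail

**Proposition 3.4.** *For all $y>0$ and $\varepsilon>0$,*
$$
\limsup_{n\to\infty}\frac1n\log P(\rho_n\ge ny)\le-J_+(y)\le\limsup_{n\to\infty}\frac1n\log P\big(\rho_n>n(y-\varepsilon)\big).
$$
*Under (R), the last $\limsup$ can be replaced by $\liminf$.*

*Proof.* We proceed in three steps.

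*Step 1: The upper bound.* Fix $0<s<t<y$. Choose $\varepsilon',\delta>0$ such that $t-\varepsilon'\ge(1+\delta)^2s$. Let $Z\subset(0,\infty)^m$ be a finite set such that each $r\in[\varepsilon',t]^m$ satisfies $z\le r\le(1+\delta)z$ for some $z\in Z$.

Fix $K$, and take $n$ so large that $ny>nt+mK$. By Lemma 2.2 and (2.2), the event $\{\rho_n\ge ny\}$ is contained in the union, over $z\in Z\cup\{0\}$ and $W\in\Delta_\delta^m$, of the events
$$
E(z,W)=\Big\{F(w^l)\ge s-w_l^lz_l\text{ for all }l,\quad\sum_{k\le n}f^k_{1/z}1\{M_k>K\}\ge n\Big\}.
$$
For $z=0$ the second condition is omitted; this covers the first alternative of the lemma. The index set of the union is finite and depends neither on $K$ nor on $n$.

Let $\theta\in[0,\infty)^m$, and let $\eta=0$ or $0<\eta<\kappa(z)$. Chernoff's inequality gives
$$
P(E(z,W))\le e^{-n(\eta+\theta\cdot a(s,z,W))}\Big(\mathrm Ee^{\sum_l\theta_lf_{w^l}}+\mathrm E\big[e^{\eta f_{1/z}};M>K\big]\Big)^n,
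$$
where $e^{\eta f_{1/z}}=1$ if $\eta=0$. By (3.1), the last expectation tends to $0$ as $K\to\infty$.

Given $u<U(s)$, choose for each of the finitely many pairs $(z,W)$ parameters $\theta,\eta$ such that
$$
\eta+\theta\cdot a(s,z,W)-\log\mathrm Ee^{\sum_l\theta_lf_{w^l}}>u.
$$
For $K$ large enough, every $P(E(z,W))$ is then at most $e^{-nu}$. Letting $u\uparrow U(s)$ and then $s\uparrow y$ proves the first inequality.

*Step 2: The lower bound.* We may assume $\varepsilon<y$. Let $t=y-\varepsilon/2$, fix $(z,W)$, and write $a=a(t,z,W)$. Consider the event
$$
C^n\ge nz,\qquad\sum_{k<n}f^k_{w^l}>n(a_l-\varepsilon/2)\quad\text{for all }l.
$$
On this event, if an optimal allocation with load vector $L$ places the last object in bin $l$, then
$$
\rho_n\ge w^l\cdot L\ge nw_l^lz_l+\sum_{k<n}f^k_{w^l}>n(y-\varepsilon).
$$
By independence and Lemma 3.1(ii),
$$
\limsup_{n\to\infty}\frac1n\log P\big(\rho_n>n(y-\varepsilon)\big)\ge-\kappa(z)-\Lambda_W^+(a).\tag{3.4}
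$$
Optimizing over $(z,W)$ gives the bound $-U(t)\ge-J_+(y)$.

*Step 3: The lower bound under (R).* The same argument gives (3.4) with $\liminf$ if $z=0$, or if the $\limsup$ in (1.2) is a limit. Under (R), it remains to treat the case where $\kappa(z)=\kappa_lz_l<\infty$ for some $l$.

Let $w=w^l$, and take $\hat w$ as in (2.2), with $\delta$ so small that $t/(1+\delta)>y-\varepsilon$. Since $\kappa(1/\hat w)\le\kappa_l/\hat w_l$, (3.1) shows that $\Lambda_{\hat w}(\theta)=\infty$ for $\theta>\kappa_l/\hat w_l$. Therefore
$$
\begin{aligned}
\Lambda^+_{\hat w}\Big(\frac t{1+\delta}\Big)
&\le\kappa_lz_l+\Lambda^+_{\hat w}\Big(\frac t{1+\delta}-\hat w_lz_l\Big)\\
&\le\kappa(z)+\Lambda^+_{\hat w}\Big(\frac{a_l}{1+\delta}\Big)
\le\kappa(z)+\Lambda^+_{w}(a_l).
\end{aligned}
$$
By (3.2), this is at most $\kappa(z)+\Lambda_W^+(a)$. Now (2.1) for $\hat w$, together with Lemma 3.1(ii), gives (3.4) with $\liminf$. ∎

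### 3.3. Proof of Theorem 1.1, Theorem 1.2(i) and Corollary 1.3

By Lemma 3.2, $J=J_-+J_+$ is lower semi-continuous.

Let $B$ be closed. If $\gamma<\infty$, apply the two tail upper bounds at the points of $B$ closest to $\gamma$ on either side. (At the point $\gamma$ itself the bound is trivial.) If $\gamma=\infty$, apply Proposition 3.3 at $\max B$ when $B$ is bounded above; otherwise $\inf_BJ=0$. This proves the upper bound.

For the lower bound, fix $\varepsilon>0$ and $y$ with $J(y)<\infty$, and put $p_n=P(|\rho_n/n-y|<\varepsilon)$. We must show that $\limsup n^{-1}\log p_n\ge-J(y)$, and that the same holds for the $\liminf$ under (R).

*Case $y<\gamma$.* Write $p_n=P(\rho_n<n(y+\varepsilon))-P(\rho_n\le n(y-\varepsilon))$. Since $J_-(y-\varepsilon)>J_-(y)$, Proposition 3.3 gives the bound for the $\liminf$.

*Case $y\ge\gamma$ and $\lambda>0$.* If $y=\gamma$, both tails are exponentially small, so $p_n\to1$. If $y>\gamma$, write $p_n=P(\rho_n>n(y-\varepsilon))-P(\rho_n\ge n(y+\varepsilon))$, and use $J_+(y+\varepsilon)>J_+(y)$ together with Proposition 3.4.

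*Case $y\ge\gamma$ and $\lambda=0$.* We show that $p_n=e^{-o(n)}$. Moving $y$ slightly and reducing $\varepsilon$, we may assume $y>\gamma$. Denote by a superscript $K$ the quantities associated with the law of $C$ conditioned on $\{M\le K\}$. This law has $\lambda^K=\infty$, so it satisfies (R), and the preceding cases give its LDP. Thus
$$
\liminf_{n\to\infty} n^{-1}\log p_n\ge\log P(M\le K)-J^K(y).
$$
For large $K$ we have $\gamma^K\le\gamma/P(M\le K)<y$. Hence $J^K(y)\le\Lambda_w^{K,+}(y)$ for $w=\mathbf 1/m$, for which $f_w=M/m$.

Fix $\theta_0>0$. Since $\lambda=0$, we have $\Lambda_w^K(\theta_0)\ge\theta_0y$ for large $K$. By convexity, $\Lambda_w^K(\theta)\ge\theta y$ for all $\theta\ge\theta_0$, and so $J^K(y)\le\theta_0y$. Let $K\to\infty$ and then $\theta_0\to0$.

This proves Theorems 1.1 and 1.2(i). If $\lambda\in\{0,\infty\}$, then $\kappa\equiv\lambda$ on $(0,\infty)^m$ and (R) is void. Corollary 1.3 then follows from Lemma 3.2(iii). ∎

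### 3.4. Proof of Theorem 1.2(ii)

Passing to the speeds $s$ replaces $\kappa(z)$ by $\kappa(s_1z_1,\dots,s_mz_m)$ and $\kappa_l$ by $\kappa_ls_l$. So (R) does not depend on the speeds, and its sufficiency follows from part (i). The converse rests on the following lemma.

**Lemma 3.5.** *Assume that $0<\lambda<\infty$ and that*
$$
\kappa\big(\mathbf 1+\delta(\mathbf 1-e_l)\big)>\lambda\qquad\text{for all }l\text{ and all }\delta>0.\tag{3.5}
$$
*If $\{\rho_n/n\}$ satisfies an LDP, then $t^{-1}\log P(M\ge t)\to-\lambda$.*

*Proof.* For $0<y<y'$, the LDP and the inequality $\rho_n\ge M_1$ give
$$
\liminf_n\frac1n\log P(\rho_n>ny)\ge\limsup_n\frac1n\log P(\rho_n\ge ny')\ge-\lambda y'.
$$
Hence
$$
\liminf_n\frac1n\log P(\rho_n>ny)\ge-\lambda y\qquad\text{for all }y>0.\tag{3.6}
$$

Fix $0<\delta<1/3$. Call an object *flexible* if at least two bins cost it at most $(1+\delta)M_k$, and *rigid* otherwise. A rigid object with $M_k\ge t$ satisfies $C^k\ge t(\mathbf 1+\delta(\mathbf 1-e_l))$ for some $l$. By (3.5), the variable $M1\{\text{rigid}\}$ has a finite exponential moment of some order $\lambda'>\lambda$.

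Let $S_f$ and $S_r$ be the sums of the $M_k$ over the flexible and the rigid objects. Place the flexible objects one at a time. Among two bins that cost the object at most $(1+\delta)M_k$, choose the one whose current sum of $M$-values is smaller. Looking at the last object placed in a bin shows that each such sum ends up at most $(S_f+\max_kM_k)/2$. Then place the rigid objects in their cheapest bins. We obtain
$$
\rho_n\le S_r+\frac{1+\delta}2\Big(S_f+\max_kM_k\Big),\qquad\text{and also}\qquad\rho_n\le S_r+S_f.
$$

Suppose that $\rho_n>ny$ and $\max_kM_k\le(1-3\delta)ny$. Then
$$
S_f+\frac2{1+\delta}S_r\ge\frac{1+2\delta}{1+\delta}\,ny,\qquad S_f+S_r\ge ny.
$$
Combine these inequalities with weights $p$ and $1-p$, where $p>0$ is small. This gives $S_f+\tau S_r\ge\xi ny$, with constants $\xi>1$ and $1<\tau<\lambda'/\lambda$ that do not depend on $y$ or $n$.

The left-hand side is a sum of $n$ independent copies of $Y=M1\{\text{flexible}\}+\tau M1\{\text{rigid}\}$, and $\mathrm Ee^{\eta Y}<\infty$ for all $\eta<\lambda$. Choose $\eta\in(\lambda/\xi,\lambda)$, and then $y$ so large that $u:=\eta\xi y-\log\mathrm Ee^{\eta Y}>\lambda y$. We get
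$$
P(\rho_n>ny)\le nP\big(M>(1-3\delta)ny\big)+e^{-nu}.
$$
By (3.6), $\liminf_t t^{-1}\log P(M\ge t)\ge-\lambda/(1-3\delta)$. Let $\delta\to0$. ∎

Assume now that the LDP holds for all speeds, and let $z$ satisfy $\kappa(z)<\min_l\kappa_lz_l$. Then $0<\lambda<\infty$. For each $l$, pick $z^{(l)}$ with $z_l^{(l)}=z_l$ and $\kappa(z^{(l)})>\kappa(z)$. Let $T$ exceed all the coordinates of $z$ and of the $z^{(l)}$. Let $s$ maximize the sum of the coordinates on the compact set
$$
\{s:\ z\le s\le T\mathbf 1,\ \kappa(s)=\kappa(z)\}.
$$
If all the coordinates of $s$, except possibly the $l$th, were equal to $T$, we would have $s\ge z^{(l)}$, which is impossible. So at least two coordinates of $s$ are less than $T$. By maximality, increasing either of them strictly increases $\kappa$.

The costs $C_l/s_l$ therefore satisfy (3.5), and Lemma 3.5 gives $t^{-1}\log P(C\ge ts)\to-\kappa(z)$. Since $P(C\ge tz)\ge P(C\ge ts)$, the $\limsup$ in (1.2) is a limit at $z$. ∎

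## 4. The planar network

Assume (H1), and let $N$ be the index of the Voronoi cell that contains $X$. Then $M=c_N(X)$ a.s. By rotation invariance, $N$ is uniform and independent of $M$. Put
$$
\varphi(\theta)=\mathrm Ee^{\theta M}=e^{\Lambda(\theta)},\qquad\bar w=\mathbf 1/3,\qquad R_w=w_NM-f_w\ge0.
$$
Then $f_{\bar w}=M/3$, so that $\Lambda^*_{\bar w}(y)=\Lambda^*(3y)$. Moreover,
$$
\mathrm Ee^{\theta(f_w+R_w)}=\frac13\sum_{l=1}^3\varphi(\theta w_l).\tag{4.1}
$$
Since $\mathrm Ef_w\le\mathrm E[w_NM]=\mathrm Ef_{\bar w}$, we have $\gamma=\mathrm EM/3=\int_{\mathbb T_1}c$.

### 4.1. Proof of Theorem 1.4

*Proof of (i).* For $\theta\le0$, (4.1) and the convexity of $\varphi$ give $\mathrm Ee^{\theta f_w}\ge\varphi(\theta/3)$. So the supremum over $w$ in (1.1) is attained at $\bar w$.

*Proof of (ii).* For $u\in[0,\infty)^3$, let $A(u)=\{x\in\mathbb T:1/c_l(x)\le u_l\text{ for all }l\}$. This set is convex, and its area for $u=w/t$ is $P(f_w\ge t)$. The three cyclic shifts of $u$ give three rotated copies of $A(u)$. By convexity of the $1/c_l$, the Minkowski average of these copies is contained in $A(\bar u\mathbf 1)$, where $\bar u=(u_1+u_2+u_3)/3$.

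By the Brunn–Minkowski inequality, the area of $A(u)$ is at most that of $A(\bar u\mathbf 1)$. Thus $f_{\bar w}$ stochastically dominates every $f_w$, and the minimum in Corollary 1.3 is attained at $\bar w$.

*Proof of (iii).* On a small disc $D$ centered at $0$, the $c_l$ are $L$-Lipschitz and at least $c(0)/2$. Given $w\ne\bar w$, let $w_k$ and $w_l$ be its largest and smallest coordinates, and put $s=w_k-w_l$. By (H1) and continuity, $c_k=c_l$ on the common boundary of $\mathbb T_k$ and $\mathbb T_l$ inside $D$. At a point of $D\cap\mathbb T_k$ at distance $d$ from this boundary,
$$
R_w\ge w_kc_k-w_lc_l\ge sc(0)/2-2Ld.
$$
Integrating over a strip of width proportional to $s$ gives $\mathrm ER_w\ge\alpha s^2$, where $\alpha>0$ does not depend on $w$.

For $0\le\theta\le1$ we have $e^{\theta f_w}\le e^{\theta(f_w+R_w)}-\theta R_w$. So (4.1) and Taylor's formula give
$$
\mathrm Ee^{\theta f_w}\le\varphi(\theta/3)+\tfrac12\varphi''(1)\theta^2s^2-\alpha\theta s^2.
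$$
Hence there is $\theta_0>0$ such that $\Lambda_w\le\Lambda_{\bar w}$ on $[0,\theta_0]$ for all $w$. Since $M$ is not constant, $\Lambda'_{\bar w}(\theta_0)>\gamma$. For $\gamma<y\le\Lambda_{\bar w}'(\theta_0)$, the supremum defining $\Lambda^*_{\bar w}(y)$ is attained in $[0,\theta_0]$. Therefore $\Lambda_w^*(y)\ge\Lambda_{\bar w}^*(y)$ for all $w$. ∎

### 4.2. Proof of Theorem 1.5

*Step 1: The assumptions.* In this step we use only that $\psi$ is continuous, nondecreasing and zero on $(-\infty,0]$.

The inequality $|x-B_1|<|x-B_l|$ is equivalent to $\beta_1>\beta_l$. It implies $1/c_1\ge1+\beta_1^2>1+\beta_l^2=1/c_l$, which is (H1).

The function $1/c$ is continuous, and strictly increasing along every line in the direction from $0$ to $B_1$. Fubini's theorem gives (H2).

On $\mathbb T_1\setminus\{0,B_1\}$ we have $1/3<\beta_1<1$, and so $1/c(0)=10/9<1/c<2+\psi(1)=1/c(B_1)$. This is (H3).

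For $x\ne0$ we have $\sum_l1/c_l\ge3+\sum_l\beta_l^2>10/3=3/c(0)$, which is the first inequality in (H4). On $\mathbb T_2$, we have $1/c=1+\beta_1^2\le1+\beta_1/2$. This cell is the union of two triangles of equal area, on which $\beta_1$ has means $5/18$ and $1/9$. So $\beta_1$ has mean $7/36$ on $\mathbb T_2$. By Jensen's inequality,
$$
3\int_{\mathbb T_2}c\ge\frac1{1+7/72}>\frac9{10}=c(0).
$$

*Step 2: Proof of (i).* Here $1/3\le c\le1$. Take $w=w(s)=(\frac13+s,\frac13-s,\frac13)$, with $s>0$ small.

Suppose that $R_w>0$ at a point of $\mathbb T_k$. Then $w_lc_l<w_kc_k$ for some $l\ne k$, and hence $1/c_k-1/c_l=O(s)$. On the other hand, (1.5) gives
$$
1/c_k-1/c_l\ge\Big(\beta_k-\max_{i\ne k}\beta_i\Big)^{1/2}.
$$
The point thus lies within distance $O(s^2)$ of the boundaries between the cells. Since $R_w\le2s$, it follows that $\mathrm ER_w=O(s^3)$.

For $\theta\ge0$ we have $e^{\theta f_w}\ge e^{\theta(f_w+R_w)}-\theta e^\theta R_w$, and $\varphi''\ge\mathrm EM^2$ on $[0,\infty)$. So (4.1) yields
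$$
\mathrm Ee^{\theta f_w}\ge\varphi(\theta/3)+\tfrac13\theta^2s^2\,\mathrm EM^2-O(s^3),\tag{4.2}
$$
uniformly for $\theta$ in bounded subsets of $[0,\infty)$.

Fix $y\in(\gamma,c(0)/3)$. The essential supremum of $M$ is $c(0)$, so the strictly concave function $\theta y-\Lambda_{\bar w}(\theta)$ is maximal at some $\theta_y>0$. By (4.2), for small $s$ we have $\Lambda_{w(s)}>\Lambda_{\bar w}$ on $[\theta_y/2,2\theta_y]$.

Moreover, $\Lambda_{w(s)}\to\Lambda_{\bar w}$ pointwise as $s\to0$. So for small $s$, the concave function $\theta y-\Lambda_{w(s)}(\theta)$ is larger at $\theta_y$ than at both ends of this interval, and it attains its maximum inside. Therefore
$$
J(y)\le\Lambda^*_{w(s)}(y)<\Lambda^*_{\bar w}(y)=\Lambda^*(3y).
$$

*Step 3: Proof of (ii).* Keep $y$ and $w=w(s)$ from Step 2, and mark the quantities for the Lipschitz cost with a superscript $\delta$. We have $c\le c^\delta\le c+\delta$. Hence, for small $\delta$, we have $\gamma^\delta<y$ and
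$$
J^\delta(y)\le\Lambda_w^{\delta,+}(y)\le\Lambda_w^+(y)<\Lambda_{\bar w}^+(y-\delta)\le\Lambda^{\delta,+}_{\bar w}(y).
$$
The strict inequality follows from Step 2 and the continuity of $\Lambda_{\bar w}^+$ at $y$. The last term is $\Lambda^*(3y)$ for the cost $c^\delta$. ∎

**Remark 4.1.** Steps 3 and 4 of [3, Section 4.3] relax the variational problem for $J(y)$. The entropy of $h_1+h_2+h_3$ is minimized over nonnegative triples with total mass $1$ and $\int c_lh_l=y$, and the minimum is stated to be $\Lambda^*(3y)$. For $\gamma<y<c(0)/3$ this minimum is in fact $0$. Indeed, by (H4), the triple $h_l=(1-p)1_{\mathbb T_l}+p1_{\mathbb T_{l+1}}$ (indices modulo $3$) is feasible for a suitable $p\in(0,1)$, and its sum is identically $1$. The variational formula of [3, Theorem 4.1] is not affected.

## Appendix

### A.1. Proof of Lemma 3.1

*Proof of (i).* The biconjugate of a proper convex function is its lower semi-continuous envelope [10, Theorem 12.2]. Thus $g^{**}(a)=\liminf_{b\to a}g(b)$, and monotonicity gives the claim.

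*Proof of (ii).* Let $\Gamma$ be the logarithmic Laplace transform of $(f_{w^l})_{l\le m}$. Cramér's lower bound for open subsets of $\mathbb R^m$ holds with rate function $\Gamma^*$ without any moment assumption [4, Corollary 6.1.6]. So the $\liminf$ is at least $-g(a-\frac\varepsilon2\mathbf 1)$, where $g(b)=\inf_{x\ge b}\Gamma^*(x)$.

The function $g$ is convex and nondecreasing. Since $\Gamma$ is proper, convex and lower semi-continuous, $g^*=\Gamma$ on $[0,\infty)^m$ and $g^*=\infty$ elsewhere. Hence $g^{**}=\Lambda_W^+$, and (i) applies. ∎

### A.2. Proof of Lemma 3.2

*Proof of (i).* As a supremum of nonincreasing affine functions, $J_-$ is convex, lower semi-continuous and nonincreasing. Jensen's inequality shows that it vanishes for $y\ge\gamma$. If $y<\gamma$, choose $w$ with $\mathrm Ef_w>y$; then $\theta y-\Lambda_w(\theta)>0$ for small $\theta<0$. Since $f_w\le M$, we have $J_-(K)\le-\log P(M\le K)$, which tends to $0$. A convex function that tends to $0$ at $+\infty$ is strictly decreasing wherever it is finite and positive.

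*Proof of (ii).* The function $U$ is nonnegative and nondecreasing. So $J_+$ is nondecreasing and left-continuous, and hence lower semi-continuous. Taking $z=0$ gives $U\le\inf_w\Lambda_w^+$, which vanishes on $\{y<\gamma\}$.

The function $\Lambda_W^+$ is convex and vanishes at $0$. Replacing $z$ by $pz$ therefore gives $U(pt)\le pU(t)$ for $0<p<1$. Thus $J_+(py)\le pJ_+(y)$, which yields the strict monotonicity.

Suppose now that $\lambda>0$. Then $\gamma\le\mathrm EM<\infty$. For $0\le\theta<\lambda$ and all $w$,
$$
\Lambda_w(\theta)\le\theta\gamma+\tfrac12\theta^2\,\mathrm E[M^2e^{\theta M}].
$$
So $\inf_w\Lambda_w^+(\gamma+h)>0$ for every $h>0$. Let $t=\gamma+2h$. If $z\ge h\mathbf 1$, then $\kappa(z)\ge\lambda h$. Otherwise $z_l<h$ for some $l$, and (3.2) gives $\Lambda_W^+(a(t,z,W))\ge\Lambda_{w^l}^+(\gamma+h)$. Hence $U(t)>0$ for all $t>\gamma$.

*Proof of (iii).* If $\lambda=0$, then $\Lambda^+_{\mathbf 1/m}\equiv0$ and both sides vanish. If $\lambda=\infty$, only $z=0$ contributes to (1.3), and $U=\inf_w\Lambda_w^+$ by (3.2). By dominated convergence, $w\mapsto\Lambda_w(\theta)$ is continuous. So $(w,y)\mapsto\Lambda_w^+(y)$ is lower semi-continuous. As $\Delta$ is compact, the infimum is attained and $U$ is lower semi-continuous. Being nondecreasing, $U$ is left-continuous, and $J_+=U$. ∎

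### A.3. A particular cost law: Identical bins

Let $m\ge2$ and $C=(M,\dots,M)$, with $0<\lambda<\infty$. Then $\kappa(z)=\lambda\max_lz_l$, so (3.5) holds. By Theorem 1.2(i) and Lemma 3.5, $\{\rho_n/n\}$ satisfies an LDP if and only if $t^{-1}\log P(M\ge t)$ converges. For example, there is no LDP if $M$ takes the values $2^k$, $k\ge1$, with probabilities proportional to $e^{-2^k}$.

The rate function shows the effect of indivisibility. With $I(x)=\sup_{\theta\ge0}\{\theta x-\log\mathrm Ee^{\theta M}\}$,
$$
J(y)=\min\{\lambda y,\ I(my)\}\qquad\text{for }y>\gamma=\mathrm EM/m.
$$
Indeed, the two values are obtained in (1.3) from $z=y\mathbf 1$, $w^l=e_l$, and from $z=0$, $w^l=\mathbf 1/m$. Conversely, let $\zeta=\max_lz_l$. If $\zeta\ge y$, then $\kappa(z)\ge\lambda y$. Otherwise, put $u=\min_lw^1_l\le1/m$. Then $f_{w^1}=uM$ and
$$
y-w_1^1z_1\ge y-\zeta+(m-1)u\zeta\ge u(my-\zeta).
$$
By (3.2), $\Lambda_W^+(a(y,z,W))$ is infinite if $u=0$, and otherwise is at least $I(my-\zeta)\ge I(my)-\lambda\zeta$. So $U(y)=\min\{\lambda y,I(my)\}$, and this function is continuous.

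### A.4. A particular cost function: The round trip

In the planar network, let $c(x)=2|x-B_1|$ and $r=|B_1|$, so that $c(0)=2r$. By Theorem 1.4(iii), formula (1.4) holds up to some point beyond $\gamma$. Since $M<2r$ a.s., $\Lambda^*(3y)\to\infty$ as $y\uparrow2r/3$.

At the midpoint of the side $B_1B_2$, the costs are $(\sqrt3r,\sqrt3r,3r)$. Take $w$ proportional to their reciprocals. At this point,
$$
f_w=\frac{3r}{1+2\sqrt3}>\frac{2r}3,
$$
so this cost does not satisfy (H4). By continuity, $P(f_w\ge2r/3)>0$, and hence
$$
J(y)\le-\log P(f_w\ge2r/3)<\infty\qquad\text{for }\gamma<y\le2r/3.
$$
Thus $J$ agrees with the analytic function $\Lambda^*(3y)$ near $\gamma$, and is strictly smaller near $2r/3$. In particular, $J$ is not analytic on $(\gamma,c(0)/3)$.
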